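\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\fm}{f_{\max}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\codim}{codim}

\title{A short count of the maximal sum-free sets in binary and ternary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassler and Treglown [Electronic Journal of Combinatorics, 2022] found sharp asymptotic formulas for the number of maximal sum-free sets in $\Z_2^k$ and in $\Z_3^k$. Their argument rests on a container theorem, the arithmetic removal lemma, structure theorems for large sum-free sets and several bounds for maximal independent sets. We give short, self-contained proofs of both formulas, with explicit exponentially small error terms. The removal lemma and the structure theorems are not needed: the only tools are basic Fourier identities and one induction on graphs.
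\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an abelian group. A \emph{Schur triple} is an ordered triple $(x,y,z)\in G^3$ with $x+y=z$, where repeated entries are allowed. A set with no Schur triple is \emph{sum-free}, and it is \emph{maximal} if no element can be added to it without creating one. For finite $G$ we write $\fm(G)$ for the number of maximal sum-free subsets of $G$.

The problem of counting maximal sum-free sets was posed for $\{1,\dots,n\}$ by Cameron and Erd\H{o}s~\cite{CE}, and solved by Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST,BLST2}. For groups of order $n$, the estimates $\fm(\Z_2^k)=2^{n/4+o(n)}$ and $\fm(\Z_3^k)=3^{n/9+o(n)}$ were obtained in~\cite{BLST2} and by Liu and Sharifzadeh~\cite{LS} respectively. Hassler and Treglown~\cite{HT} then proved the following two sharp results, with an unspecified positive constant in place of $1/500$.

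\begin{theorem}\label{thm:two}
If $n=2^k$ then
$$\fm(\Z_2^k)=\left(\binom{n-1}{2}+O(2^{-n/500})\right)2^{n/4}.$$
\end{theorem}

\begin{theorem}\label{thm:three}
If $n=3^k$ then
$$\fm(\Z_3^k)=\left(\frac{(n-3)(n-1)}{3}+O(2^{-n/500})\right)3^{n/9}.$$
\end{theorem}

The proofs in~\cite{HT} start from the containers of Green and Ruzsa~\cite{GR}. Each container is made sum-free by Green's removal lemma~\cite{Gr}. If the resulting set is large, it is placed in a hyperplane by a theorem of Davydov--Tombak~\cite{DT} and Clark--Pedersen~\cite{CP}, or of Lev~\cite{Lev}. One then counts maximal independent sets in a link graph, with different tools for bounded and for large degrees. Later work on other groups~\cite{BGLY,HT2} follows a similar scheme, and we know of no other published proof of either theorem.

Our purpose is to give simpler proofs. The main observation is that a container never has to be made sum-free. Take the hyperplane $B\not\ni0$ on which it is densest. If it occupies noticeably more than half of $B$, then by the pigeonhole principle it has only $o(n)$ elements outside $B$. If not, then by Parseval's identity it is so small that we can afford to try \emph{every} subset of its part outside $B$. This dichotomy replaces both the removal lemma and the structure theorems. A second saving comes from a single bound on maximal independent sets that treats all degrees from $3$ upwards at once.

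The use of link graphs goes back to~\cite{Wolf,BLST}, and our lower bounds are condensed versions of those in~\cite{HT}. Other borrowed ideas are credited where they occur. All citations are for attribution only: apart from standard Fourier identities and binomial estimates, everything we use is proved here.

Section~\ref{sec:use} contains four short lemmas, from which Theorem~\ref{thm:two} is deduced in Section~\ref{sec:two}. Section~\ref{sec:three} is needed only for Theorem~\ref{thm:three}. We close with some remarks in Section~\ref{sec:con}.

\section{Useful results}\label{sec:use}

Throughout, $p\in\{2,3\}$, $G=\Z_p^k$ and $n=p^k$. We take $k$ to be large, and all asymptotic estimates are uniform in the sets involved.

\subsection{Containers}

Let $\omega:=e^{2\pi i/p}$. For $g:G\to\mathbb R$ and $\xi\in G$ put $\widehat g(\xi):=\E_x\, g(x)\omega^{-\xi\cdot x}$. Orthogonality of characters gives Parseval's identity $\sum_\xi|\widehat g(\xi)|^2=\E_x\, g(x)^2$, and also
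\begin{equation}\label{eq:T}
T(g):=\E_{x,y}\,g(x)g(y)g(x+y)=\sum_\xi|\widehat g(\xi)|^2\operatorname{Re}\widehat g(\xi).
\end{equation}
A set $F$ has exactly $T(1_F)n^2$ Schur triples. The next lemma is the granularisation argument of Green and Ruzsa~\cite{GR}, which takes only a few lines in a vector space.

\begin{lemma}\label{lem:cont}
There are $\tau=o(1)$ and a family $\cF$ of $2^{o(n)}$ subsets of $G$, each with at most $\tau^2n^2$ Schur triples, such that every sum-free subset of $G$ lies in a member of $\cF$.
\end{lemma}

\begin{proof}
Put $\eps:=(2/k)^{1/8}$ and $\tau:=2\sqrt\eps$. Given a sum-free set $A$, let $R:=\{\xi:|\widehat{1_A}(\xi)|\ge\eps^4\}$. By Parseval, $|R|\le k/2$, so the subspace $U:=R^\perp$ has at most $\sqrt n$ cosets. Let $g(x):=|A\cap(x+U)|/|U|$. Then $\widehat g$ equals $\widehat{1_A}$ on the span of $R$ and vanishes elsewhere, so
$$T(g)=T(g)-T(1_A)\le\sum_{\xi\notin R}|\widehat{1_A}(\xi)|^3\le\eps^4 .$$
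Hence $F_0:=\{x:g(x)\ge\eps\}$ has at most $\eps n^2$ Schur triples. Also $|A\setminus F_0|\le\eps n$, and each element of $G$ is in at most $3n$ Schur triples. Thus $F:=F_0\cup A$ has at most $4\eps n^2=\tau^2n^2$ Schur triples.

Let $\cF$ consist of all sets $F$ obtained in this way. There are at most $n^k$ choices for $U$, then at most $2^{\sqrt n}$ for $F_0$, and at most $\sum_{i\le\eps n}\binom ni=2^{o(n)}$ for $A\setminus F_0$.
\end{proof}

We fix this $\tau$ and $\cF$, and call the members of $\cF$ \emph{containers}.

\subsection{A structural result for containers}

Let $\cB$ be the family of the $n-1$ hyperplanes $B_\xi:=\{x:\xi\cdot x=1\}$ with $\xi\ne0$. Each is sum-free and has size $n/p$. For a container $F$ define
$$\alpha=\alpha(F):=\frac{|F|}{n}\qquad\text{and}\qquad\beta=\beta(F):=\max_{B\in\cB}\frac{|F\cap B|}{|B|}.$$
We call $F$ \emph{spread} if $\beta<1/2+\tau$.

\begin{lemma}\label{lem:pigeon}
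If a container $F$ is not spread, then $|F\setminus B|\le2\tau n$ for some $B\in\cB$.
\end{lemma}

\begin{proof}
Let $B=B_\xi$ attain $\beta$, put $X:=F\cap B$, and let $z\in F\setminus B$. If $\xi\cdot z=0$ then $X+z\subseteq B$. Otherwise $p=3$ and $\xi\cdot z=2$, so $z-X\subseteq B$. In either case this copy of $X$ meets $X$ in at least $2|X|-|B|\ge2\tau n/3$ points. So $z$ forms at least $2\tau n/3$ Schur triples whose other two entries are in $X$. Summing over $z$ gives $|F\setminus B|\cdot2\tau n/3\le\tau^2n^2$.
\end{proof}

\subsection{Maximal independent sets in graphs}

All our graphs are simple. We write $\mis(\Gamma)$ for the number of maximal independent sets in $\Gamma$, and $N[x]$ for the set consisting of a vertex $x$ and its neighbours.

The following lemma includes the bounds of Moon--Moser~\cite{MM} and Hujter--Tuza~\cite{HuT}. Its proof adapts the induction of Liu and Sharifzadeh~\cite[Lemma~3.5]{LS}, with small degrees handled as in~\cite{Wood}. The bound in~\cite{LS} has an extra factor exponential in the maximum degree; truncating $t$ at zero removes it. Related stability results appear in~\cite{BGLY,BLST2,KP}.

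\begin{lemma}\label{lem:mis}
Let $D\geq 1$ and let $\Gamma$ be a graph with $v$ vertices, $e$ edges and maximum degree at most $D$. If $p=2$, suppose also that $\Gamma$ is triangle-free. Then
$$\mis(\Gamma)\le p^{v/p}\,2^{-t/25},\qquad\text{where }\ t:=\max\left\{0,\frac{e-v}{D}\right\}.$$
In particular, $\mis(\Gamma)\le p^{v/p}$.
\end{lemma}

\begin{proof}
Put $\theta:=p^{1/p}\ge\sqrt2$ and $\gamma:=2^{1/25}$. We fix $D$ and use induction on $v$, the case $v=0$ being trivial. Note that exactly $\mis(\Gamma-N[x])$ maximal independent sets contain a given vertex $x$, and at most $\mis(\Gamma-x)$ avoid it.

Suppose that some vertex $x$ has degree $d\ge3$. Deleting $x$ destroys at most $D$ edges, and so lowers $t$ by at most $1$. Deleting $N[x]$ destroys at most $dD$ edges, and so lowers $t$ by at most $d$. Therefore
$$\frac{\mis(\Gamma)}{\theta^v\gamma^{-t}}\le\frac\gamma\theta+\frac{\gamma^d}{\theta^{d+1}}\le\frac{\gamma}{\sqrt2}+\frac{\gamma^3}{4}<0.728+0.272=1 .$$

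Otherwise all degrees are at most $2$, and $t=0$. Let $x$ be a vertex of minimum degree $d$. Every maximal independent set meets $N[x]$, so $\mis(\Gamma)\le(d+1)\theta^{v-d-1}$. This is at most $\theta^v$ unless $p=d=2$. In that case the neighbours $y,z$ of $x$ are non-adjacent. A maximal independent set contains $x$, or contains $y$, or contains $z$ and avoids $y$. Hence $\mis(\Gamma)\le2\theta^{v-3}+\theta^{v-4}<\theta^v$.
\end{proof}

For $S,X\subseteq G$, the \emph{link graph} $L_S[X]$ has vertex set $X$, with distinct $x,y$ adjacent if one of $x+y$, $x-y$, $y-x$ is in $S$. We need a loopless form of the standard link graph argument from~\cite{BLST}.

\begin{lemma}\label{lem:link}
Let $X\subseteq B\in\cB$ and let $S\subseteq G\setminus B$ be sum-free. There are at most $\mis(L_S[X])$ sets $I\subseteq X$ for which $S\cup I$ is a maximal sum-free subset of $G$.
\end{lemma}

\begin{proof}
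Any such $I$ is independent in $L_S[X]$. Extend it to a maximal independent set $J$, and let $I':=\{x\in J: S\cup\{x\}\text{ is sum-free}\}\supseteq I$. As $B$ is sum-free, a Schur triple in $S\cup I'$ would consist of an element of $S$ and two distinct elements of $J$, contrary to independence. So $S\cup I'$ is sum-free, and $I=I'$ by maximality. Thus $J$ determines $I$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

In this section $p=2$. If $S$ is sum-free then $L_S[X]$ is triangle-free, since a triangle $xyz$ would give the Schur triple $(x+y,\,y+z,\,x+z)$ in $S$. So Lemma~\ref{lem:mis} applies to all the link graphs below.

\subsection{Upper bound}

\begin{claim}\label{cl:spread2}
A spread container $F$ contains at most $2^{5n/24+o(n)}$ maximal sum-free subsets of $G$.
\end{claim}

\begin{proof}
For $\xi\ne0$ the density of $F$ on $B_\xi$ is $\alpha-\widehat{1_F}(\xi)$, so $\widehat{1_F}(\xi)\ge\alpha-\beta$. By \eqref{eq:T} and Parseval,
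$$\tau^2\ge T(1_F)\ge\alpha^3+(\alpha-\beta)(\alpha-\alpha^2)=\alpha\big(\alpha(1+\beta)-\beta\big).$$
Hence $\alpha\le\beta/(1+\beta)+\tau$.

Let $B\in\cB$ attain $\beta$. To specify a maximal sum-free set $A\subseteq F$, first choose $A\setminus B$ and then $A\cap B$. By Lemmas~\ref{lem:link} and~\ref{lem:mis}, the number of outcomes is at most
$$2^{|F\setminus B|}\cdot2^{|F\cap B|/2}=2^{(\alpha-\beta/4)n}.$$
The function $\beta/(1+\beta)-\beta/4$ is increasing on $[0,1]$ and equals $5/24$ at $\beta=1/2$. Since $\beta<1/2+\tau$, the claim follows.
\end{proof}

\begin{claim}\label{cl:link2}
Let $B\in\cB$ and let $S\subseteq G\setminus B$ be sum-free. If $|S|=1$ then $L_S[B]$ is a perfect matching and $\mis(L_S[B])=2^{n/4}$. Otherwise $\mis(L_S[B])\le2^{n/4-n/300}$.
\end{claim}

\begin{proof}
The graph has $v=n/2$ vertices and the neighbourhood of $x$ is $x+S$, so it is $|S|$-regular. This settles the cases $|S|\le1$. If $|S|=2$ then the graph consists of $n/8$ disjoint $4$-cycles, and has $2^{n/8}$ maximal independent sets. If $|S|\ge3$, apply Lemma~\ref{lem:mis} with $D=|S|$, noting that $t=v/2-v/D\ge n/12$.
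\end{proof}

By Lemma~\ref{lem:cont} and Claim~\ref{cl:spread2}, the spread containers together hold at most $2^{5n/24+o(n)}$ maximal sum-free sets. For any other maximal sum-free set $A$, Lemma~\ref{lem:pigeon} gives $B\in\cB$ such that $S:=A\setminus B$ has size at most $2\tau n$. There are $2^{o(n)}$ pairs $(B,S)$ with $S\subseteq G\setminus B$ sum-free and $|S|\le 2\tau n$. Exactly $(n-1)(n/2-1)=\binom{n-1}2$ of them have $|S|=1$. So Lemma~\ref{lem:link} and Claim~\ref{cl:link2} give
$$\fm(G)\le\binom{n-1}{2}2^{n/4}+2^{n/4-n/300+o(n)}.$$

\subsection{Lower bound}\label{sec:low2}

Consider the $\binom{n-1}22^{n/4}$ triples $(B,s,I)$ in which $B\in\cB$, $s\notin B\cup\{0\}$ and $I$ is a maximal independent set in $L_{\{s\}}[B]$. Each gives a sum-free set $A:=I\cup\{s\}$ of size $n/4+1$. We discard two kinds of triples.

First, suppose that $A\cup\{s'\}$ is sum-free for some $s'\notin A$. Then $s'\notin B$, by the maximality of $I$. Moreover $I$ is independent in $L_{\{s,s'\}}[B]$, and it is maximal there because it is maximal in the spanning subgraph $L_{\{s\}}[B]$. By Claim~\ref{cl:link2}, this happens for at most $n^32^{n/4-n/300}$ triples.

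Second, suppose that $A$ also arises from another triple $(B',s',I')$. Since $A$ and $B$ determine $s$ and $I$, we have $B'\ne B$, and so $|B\cap B'|\le|A|-1$. At most two elements of $A$ lie outside $B\cap B'$. Hence $A$ and $B\cap B'$ differ in at most three elements, and there are only $O(n^5)$ triples of this kind.

The remaining triples give distinct maximal sum-free sets. Thus
$$\fm(G)\ge\binom{n-1}{2}2^{n/4}-2^{n/4-n/300+o(n)},$$
which completes the proof of Theorem~\ref{thm:two}.\qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Now let $p=3$. The plan is the same, but the Fourier coefficients are no longer real.

\subsection{Upper bound}

To control real and imaginary parts separately we use the next claim. Its proof is Meshulam's density increment argument~\cite{Me}.

\begin{claim}\label{cl:sym}
Every container $F$ satisfies $|F\cap(-F)|=o(n)$.
\end{claim}

\begin{proof}
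Let $Y:=F\cap(-F)$ have size $\delta n>0$. A solution of $x+y+z=0$ in $Y$ gives the Schur triple $(x,y,-z)$ in $F$, so there are at most $\tau^2n^2$ solutions. Their number is unchanged if $Y$ is translated.

Choose an affine subspace $V$ maximising $\rho-\delta^2\codim(V)/2$, where $\rho:=|Y\cap V|/|V|$. After a translation we may assume that $V$ is linear. Comparison with $G$ shows that $\rho\ge\delta$ and $\codim(V)\le2/\delta^2$. The densities $\rho_0,\rho_1,\rho_2$ of $Y$ on three parallel hyperplanes of $V$ have mean $\rho$, and by the choice of $V$ each is at most $\rho+\delta^2/2$. So each non-trivial Fourier coefficient of $1_{Y\cap V}$, taken in the group $V$, has modulus
$$\Big|\frac13\sum_{j}(\rho+\delta^2/2-\rho_j)\omega^{-j}\Big|\le\delta^2/2 .$$
The number of solutions in $Y\cap V$ is $|V|^2$ times the sum of the cubes of all the coefficients. By Parseval, this is at least $|V|^2(\rho^3-\rho\delta^2/2)$. Hence $9^{-2/\delta^2}\delta^3/2\le\tau^2$, and so $\delta=o(1)$.
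\end{proof}

\begin{claim}\label{cl:spread3}
A spread container $F$ contains at most $3^{n/9}(8/9)^{n/36}2^{o(n)}$ maximal sum-free subsets of $G$.
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{eq:ab}
\alpha\le(1+\beta)/6+o(1).
\end{equation}
We may assume that $\alpha\ge1/6$. For $\xi\ne0$, let $\alpha_j$ be the density of $F$ on $\{x:\xi\cdot x=j\}$, and put
$$u:=-\operatorname{Re}\widehat{1_F}(\xi)=\frac{\alpha-\alpha_0}2,\qquad w:=\sqrt3\,\big|\operatorname{Im}\widehat{1_F}(\xi)\big|=\frac{|\alpha_1-\alpha_2|}2 .$$
Then $u\le\alpha/2$ and $u+w=\max\{\alpha_1,\alpha_2\}-\alpha\le\beta-\alpha$. Consequently
\begin{equation}\label{eq:poly}
\begin{split}
21u(u^2+w^2/3)&=(u+w)(9u^2+w^2)+12u^3-w(w-3u)^2\\
&\le(\beta-\alpha)(9u^2+w^2)+6\alpha u^2 .
\end{split}
\end{equation}

In what follows, unmarked sums are over $\xi\ne0$. Parseval gives $\sum(u^2+w^2/3)=\alpha-\alpha^2$. By orthogonality and Claim~\ref{cl:sym}, $\sum_{\xi\in G}\widehat{1_F}(\xi)^2=|F\cap(-F)|/n=o(1)$, so $\sum(u^2-w^2/3)=-\alpha^2+o(1)$. These two equations and \eqref{eq:T} yield
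$$\sum u^2=\frac\alpha2-\alpha^2+o(1),\qquad\sum w^2=\frac{3\alpha}2+o(1),\qquad\sum u(u^2+w^2/3)=\alpha^3+o(1).$$
Summing \eqref{eq:poly} therefore gives $21\alpha^3\le(\beta-\alpha)(6\alpha-9\alpha^2)+3\alpha^2-6\alpha^3+o(1)$. After division by $3\alpha$, this says that $Q(\alpha)\le o(1)$, where
$$Q(x):=6x^2+(1+3\beta)x-2\beta .$$
Since $F$ is spread, $Q\big((1+\beta)/6\big)=(1-\beta)(1-2\beta)/3\ge-\tau$. As $Q'(x)\ge1$ for $x\ge0$, we obtain \eqref{eq:ab}.

Let $B\in\cB$ attain $\beta$. By \eqref{eq:ab}, $|F\setminus B|=(\alpha-\beta/3)n\le(1-\beta)n/6+o(n)$. By Lemmas~\ref{lem:link} and~\ref{lem:mis}, the number of maximal sum-free sets in $F$ is at most
$$2^{|F\setminus B|}\cdot3^{|F\cap B|/3}\le2^{(1-\beta)n/6+o(n)}\,3^{\beta n/9}=3^{n/9}(8/9)^{(1-\beta)n/18}\,2^{o(n)}.$$
The claim follows because $\beta<1/2+\tau$.
\end{proof}

For $B=B_\xi$ write $H_B:=\{x:\xi\cdot x=0\}$, so that $G\setminus B=H_B\cup(-B)$.

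\begin{claim}\label{cl:link3}
Let $B\in\cB$ and let $S\subseteq G\setminus B$ be sum-free with $|S|\le2\tau n$. If $S$ consists of one element of $H_B$, then $L_S[B]$ consists of $n/9$ disjoint triangles and $\mis(L_S[B])=3^{n/9}$. Otherwise $\mis(L_S[B])\le3^{n/9}2^{-n/450+o(n)}$.
\end{claim}

\begin{proof}
Put $v:=n/3$, $a:=|S\cap H_B|$, $b:=|S\cap(-B)|$ and $D:=2a+b$. Each $s\in S\cap H_B$ contributes the $v$ edges $\{x,x+s\}$, which form $v/3$ disjoint triangles. Each $s'\in S\cap(-B)$ contributes a matching of $(v-1)/2$ edges $\{x,s'-x\}$. This proves the first assertion, and shows that all degrees are at most $D$.

If $a=0$ and $b\le2$, then the graph is a union of at most two matchings, and so is triangle-free. The triangle-free case of Lemma~\ref{lem:mis} gives the bound $2^{n/6}=3^{n/9}(8/9)^{n/18}$, which suffices.

In all remaining cases $D\ge3$. Distinct elements of $S\cap(-B)$ contribute disjoint sets of edges. So do distinct elements of $S\cap H_B$, since $S$ cannot contain both $s$ and $-s=s+s$. Elements $s\in S\cap H_B$ and $s'\in S\cap(-B)$ share at most one edge, as the equation $x+(x+s)=s'$ determines $x$. The number of edges is therefore at least
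$$av+b(v-1)/2-ab\ge D(v-b)/2 .$$
Now apply Lemma~\ref{lem:mis}, noting that $t\ge(v-b)/2-v/3\ge n/18-\tau n$.
\end{proof}

Since $(8/9)^{1/36}<2^{-1/450}$, the spread containers together hold at most $3^{n/9}2^{-n/450+o(n)}$ maximal sum-free sets. By Lemma~\ref{lem:pigeon}, every other maximal sum-free set $A$ has $A\setminus B=S$ for one of the $2^{o(n)}$ pairs $(B,S)$ covered by Claim~\ref{cl:link3}. In exactly $(n-1)(n/3-1)$ of these pairs, $S$ consists of one element of $H_B$. So Lemma~\ref{lem:link} gives
$$\fm(G)\le\left(\frac{(n-3)(n-1)}3+2^{-n/450+o(n)}\right)3^{n/9}.$$

\subsection{Lower bound}

Consider the $(n-1)(n/3-1)3^{n/9}$ triples $(B,s,I)$ in which $B\in\cB$, $s\in H_B\setminus\{0\}$ and $I$ is a maximal independent set in $L_{\{s\}}[B]$. The set $A:=I\cup\{s\}$ has size $n/9+1$. It is sum-free because $I+I\subseteq-B$, $I+s\subseteq B\setminus I$ and $s+s\in H_B\setminus\{s\}$.

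We discard the same two kinds of triples as in Section~\ref{sec:low2}. If $A$ is not maximal, then $I$ is a maximal independent set in $L_{\{s,s'\}}[B]$ for some two-element sum-free set $\{s,s'\}\subseteq G\setminus B$. By Claim~\ref{cl:link3}, this accounts for at most $3^{n/9}2^{-n/450+o(n)}$ triples. If $A$ also arises from another triple $(B',s',I')$, then $B'\neq B$ and $|B\cap B'|\le n/9=|A|-1$. Again $A$ differs from $B\cap B'$ in at most three elements, so this accounts for $O(n^5)$ triples. Hence
$$\fm(G)\ge\left(\frac{(n-3)(n-1)}3-2^{-n/450+o(n)}\right)3^{n/9},$$
which completes the proof of Theorem~\ref{thm:three}.\qed

\section{Concluding remarks}\label{sec:con}

As in~\cite{HT}, the proofs describe the typical maximal sum-free set in $\Z_2^k$ and $\Z_3^k$: all but an exponentially small proportion have exactly one element outside some $B\in\cB$. The argument above shows that this can be established without knowing the structure of all large sum-free sets.

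Hassler and Treglown~\cite{HT2} conjecture that $\fm(\Z_5^k)=3^{n/10+o(n)}$, where $n=5^k$. The proof of Lemma~\ref{lem:cont} works for every prime. However, the largest sum-free sets in $\Z_5^k$ are unions of two hyperplanes, so our dichotomy does not carry over as it stands. It would be interesting to find a substitute for it in that setting.

\end{document}
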